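\documentclass[twocolumn,prc,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{Determining scalar glueball mixing from photoproduction at medium energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photoproduction of the $f_0(1500)$ and $f_0(1710)$ has been calculated for a few assumed mixing scenarios, with isolated resonances and a specific Regge amplitude. We solve the converse problem for arbitrary mixing and overlapping resonances. If production factorizes and the hadronic $K$ matrix is known, the ratio of the resonant $\eta\eta$ and $\pi^0\pi^0$ intensities at $3n-3$ masses generically fixes the relative photocouplings of $n$ scalars. Trajectories, cuts, nucleon couplings and normalization cancel. For three scalars, any two of three Okubo--Zweig--Iizuka (OZI) rules then give the full mixing matrix and the bare glueball mass in closed form, without flavor SU(3) relations for the decays. We derive error bounds valid for every mixing pattern and extend the reconstruction to radial excitations.
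\end{abstract}

\maketitle

\section{Introduction}

The scalar glueball has the quantum numbers of ordinary isoscalar mesons and is expected to mix with them. The usual description treats $f_0(1370)$, $f_0(1500)$ and $f_0(1710)$, labeled $i=1,2,3$, as $|f_i\rangle=N_i|N\rangle+S_i|S\rangle+G_i|G\rangle$, where $N=(u\bar u+d\bar d)/\sqrt2$, $S=s\bar s$ and $G$ is the bare glueball. The coefficients have been obtained from masses and lattice input \cite{LW,BP}, or from decay couplings and flavor relations \cite{CK,AS}. The results disagree: the $f_0(1710)$ is $74\%$ glueball in Ref.~\cite{LW} and $15\%$ in Ref.~\cite{CK}. Moreover, the widths are comparable to the level spacings, so a coupled-channel treatment is required \cite{CM}. A recent one-flavor lattice study also suggests that the mixing reaches beyond these three states \cite{Gui}.

Close, Donnachie and Kalashnikova showed that the decays $f_0\to\gamma\rho$ are sensitive to the mixing \cite{CDK}. Donnachie and Kalashnikova proposed to reach the same couplings through reggeized $\rho$ and $\omega$ exchange, and to ``weigh'' the glueball with ratios of cross sections \cite{DK}. Da Silva and Machado computed narrow-width cross sections at the GlueX energy $E_\gamma=9$ GeV for a light (I), medium (II) and heavy (III) glueball \cite{SM}. Later work added Regge cuts \cite{DK2}, beam asymmetries \cite{Gutsche,Strakovsky} and a comparison with the CLAS $K\bar K$ spectrum \cite{Xing}. These calculations proceed from assumed couplings to observables, with narrow or Breit--Wigner resonances. Reference~\cite{DK2} concluded that the cuts are not negligible and make the couplings harder to extract.

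Here we show that the couplings can be extracted without knowing the Regge amplitude and without separating the resonances (Result~1). We then obtain the mixing from them explicitly (Result~2) and bound its error (Result~3). The comparison of three scenarios in Ref.~\cite{SM} is thereby replaced by a determination of the mixing matrix.

Several of our tools are known. The production amplitude is Aitchison's $P$ vector \cite{Aitchison}. One case of Result~2 is the classical reconstruction of a tridiagonal matrix from spectral data \cite{dBG}, whose moment form is used for doorway states in molecules \cite{BF}. Related moment equations for the octet content of mesons appear in Ref.~\cite{Majewski}. The interpolation used for Result~3 is a Toda flow \cite{Moser}. To our knowledge the uniqueness result, the other reconstructions and the bounds on the glueball parameters are new.

The next section gives the amplitudes and derives the three results. The last section applies them to the scenarios of Ref.~\cite{SM} and discusses the limitations.

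\section{Model and cross section calculation}

Consider $\gamma(q)\,p(p_1)\to f\,p(p_2)$, with scalar mass $M$, proton mass $m$ and photon polarization $e$. Let $\ell=p_2-p_1$ and $E=(q\cdot\ell)e-(e\cdot\ell)q$. The vector-exchange amplitude is \cite{DK}
\begin{equation}
{\cal M}=E_\nu\,\bar u(p_2)\left[({\cal V}+2m{\cal T})\gamma^\nu-2{\cal T}p_1^\nu\right]u(p_1).
\label{amp}
\end{equation}
Here $({\cal V},{\cal T})=\sum_{R=\rho,\omega}h_RD_R\,(g_V^R,g_T^R)$, where $h_R$ is the $f\gamma R$ coupling, $D_R$ the Regge propagator, and $g^R_{V,T}$ the nucleon couplings.

Since $E\cdot p_1=E\cdot p_2$, the nucleon spin average of $|{\cal M}|^2$ is $4(E\cdot p_1)^2(|{\cal V}|^2-t|{\cal T}|^2)+tE^2|{\cal V}+2m{\cal T}|^2$. One has $E^2=-(t-M^2)^2/4$, and the photon average of $(E\cdot p_1)^2$ is $\Phi/8$, with
\begin{equation}
\Phi=-m^2(t-M^2)^2-t(s-m^2)(s-m^2+t-M^2).
\end{equation}
Including $\rho$--$\omega$ interference, the cross section is therefore
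\begin{eqnarray}
\frac{d\sigma}{dt}&=&\frac{1}{16\pi(s-m^2)^2}\Big[\frac{\Phi}{2}\left(|{\cal V}|^2-t|{\cal T}|^2\right)\nonumber\\
&&-\frac{t}{4}(t-M^2)^2|{\cal V}+2m{\cal T}|^2\Big].
\label{dsdt}
\end{eqnarray}
The single-exchange formula printed in Ref.~\cite{SM} has $64\pi$ for $16\pi$ and an extra term $st^2|{\cal V}+2m{\cal T}|^2/2$ in the bracket. Results 1--3 do not depend on this difference.

Now take $n$ isoscalar scalars with a real symmetric mass matrix $H$ and eigenvalues $\lambda_1<\dots<\lambda_n$. Vectors are written in the eigenbasis of $H$. The variable $x$ denotes $M$ or $M^2$, according to whether $H$ is linear or quadratic in the masses.

For non-strange quarkonium $h_\rho=3h_\omega$, and a flavor-singlet glueball coupling has the same ratio. As in Refs.~\cite{DK,SM}, we neglect production of $s\bar s$. The amplitude to create state $i$ with invariant mass $M$ then factorizes,
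\begin{equation}
{\cal M}_i=F(s,t,x;\mbox{helicities})\,\beta_i(t),
\label{fact}
\end{equation}
where $\beta$ is a real unit vector.

Equation~(\ref{fact}) is all that we retain of the Regge model: from here on $F$ is an arbitrary unknown function. The form (\ref{fact}) also holds with the cut prescription of Ref.~\cite{DK2}. If only one bare state $N$ is produced, it holds for any mechanism, with $\beta=N$.

To include the widths, let the real vector $g_c$ contain the couplings of the $n$ states to channel $c$. For any number of channels, the resonant amplitude is \cite{Aitchison}
\begin{eqnarray}
A_c&=&F\;u_c(x)\cdot\beta,\nonumber\\
u_c(x)&=&\sum_{c'}\left[(1-KC)^{-1}\right]_{cc'}(H-x)^{-1}g_{c'},\label{pvec}\\
K_{cc'}&=&g_c\cdot(H-x)^{-1}g_{c'}+K^{\rm bg}_{cc'}(x).\nonumber
\end{eqnarray}
The background $K^{\rm bg}$ is real and symmetric. The diagonal matrix $C(x)$ contains the loop functions, whose imaginary parts are the phase-space factors $\rho_c$. The $\lambda_i$ are now $K$-matrix poles. Neither $K$ nor $C$ involves the photon, and we take them as known from hadronic analyses such as Refs.~\cite{AS,CB}.

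The mass distributions are
\begin{equation}
\frac{d\sigma_c}{dt\,dx}=\frac{\rho_c}{\pi}Y_c,\qquad Y_c=\kappa(s,t,x)\,|u_c\cdot\beta|^2,
\label{Y}
\end{equation}
where $\kappa$ is the spin-averaged $|F|^2$ with its flux factor. For narrow states Eq.~(\ref{Y}) gives $d\sigma_i/dt=\kappa(s,t,\lambda_i)\beta_i^2$.

The ratio of two resonance peaks involves $\kappa$ at two different masses and is therefore model dependent. In the ratio of two \emph{channels at the same mass}, $\kappa$ cancels. We take $c=1$ to be $\pi\pi$, observed as $\pi^0\pi^0$, and $c=2$ to be $\eta\eta$. At fixed $s$ and $t$, a trial vector $b$ reproduces the ratio at the masses $x_j$ if
\begin{equation}
Y_2(x_j)\,|u_1(x_j)\cdot b|^2=Y_1(x_j)\,|u_2(x_j)\cdot b|^2 .
\label{ratio}
\end{equation}
The normalization at each mass and all phases have been lost, so it must be shown that $\beta$ can still be recovered.

Define $d(x)=\prod_i(\lambda_i-x)$ and the polynomials
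\begin{equation}
v_c(x)=d(x)(H-x)^{-1}g_c,\qquad r_c(x)=\beta\cdot v_c(x),
\end{equation}
of degree at most $n-1$. We assume:
\begin{itemize}
\item[(i)] no component of $g_1$ or $g_2$ vanishes;
\item[(ii)] $r_1$ has degree $n-1$, that is $\beta\cdot g_1\neq0$, and has no root in common with $r_2$.
\end{itemize}
These conditions are generic, because $g_c\mapsto r_c$ is an invertible linear map when no $\beta_i$ vanishes. To vary the widths we replace $K$ by $\xi K$ in $(1-KC)^{-1}$, on both sides of Eq.~(\ref{ratio}). The narrow limit is $\xi\to0$.

\medskip
\noindent\textbf{Result 1.} \emph{Assume (i) and (ii), with $n\ge2$. Choose any $3n-3$ distinct masses $x_j$ above both thresholds at which $K$ is finite and $\kappa\neq0$. For all but finitely many $\xi$, the only real solutions of Eq.~(\ref{ratio}) are the multiples of $\beta$. For $n=3$, again with finitely many exceptions, the six linear equations}
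\begin{equation}
\left[Y_2\,u_1^\dagger Wu_1-Y_1\,u_2^\dagger Wu_2\right]_{x=x_j}=0
\label{lin}
\end{equation}
\emph{for a real symmetric matrix $W$ have rank five, and their solution is $W\propto\beta\beta^T$.}
\medskip

We begin the proof at $\xi=0$, where $u_c=v_c/d$. For any $n$ and any complex symmetric $W$, Eq.~(\ref{lin}) then says that
\begin{equation}
Q(x)=r_2^2\,v_1^TWv_1-r_1^2\,v_2^TWv_2
\end{equation}
vanishes at the $x_j$. At $x=\lambda_i$ only the $i$th components of $v_1$ and $v_2$ survive, and the two terms cancel. Thus $Q$ has $4n-3$ zeros and degree at most $4n-4$, so $Q\equiv0$. By (ii), $r_1^2$ divides $v_1^TWv_1$, and the quotient is a constant $\mu$. Hence
\begin{equation}
v_c^TWv_c\equiv\mu\,r_c^2,\qquad c=1,2.
\label{key}
\end{equation}

For $W=bb^T$ this gives $(b\mp\sqrt\mu\,\beta)\cdot v_1\equiv0$. Setting $x=\lambda_i$ and using (i), we find $b\propto\beta$. The equations linearized about $\beta$ correspond to $W=\beta y^T+y\beta^T$. They give $2y\cdot v_1\equiv\mu r_1$, and so $y\propto\beta$.

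Next let $\xi\neq0$. Write $|u_c\cdot b|^2=(u_c\cdot b)(\tilde u_c\cdot b)$, where $\tilde u_c$ is $u_c$ with $C$ replaced by $C^*$, and treat $Y_c$ likewise. We clear the denominators $\det(1-\xi KC)$ and $\det(1-\xi KC^*)$, which equal one at $\xi=0$. Equations~(\ref{ratio}) become polynomial in $\xi$ and homogeneous quadratic in $b$. We allow $\xi\in\mathbb C$ and $[b]\in\mathbb{CP}^{n-1}$. The point $[\beta]$ is always a solution, and we call $\xi$ exceptional if there is another.

Suppose that exceptional values $\xi_l$ tend to zero, with solutions $[b_l]\neq[\beta]$. By compactness a subsequence converges to a solution at $\xi=0$, which must be $[\beta]$. Write $b_l=\beta+y_l$ with $\beta\cdot y_l=0$ and $y_l\to0$, and divide the equations by $|y_l|$. A limit point of $y_l/|y_l|$ is then a unit vector orthogonal to $\beta$ that solves the linearized equations at $\xi=0$. This is impossible, so some disk about $\xi=0$ contains no exceptional value.

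Chevalley's theorem states that the image of a quasi-projective set under a regular map is constructible \cite{Harris}. The exceptional set is such an image, namely the projection of the solutions with $[b]\neq[\beta]$ on the $\xi$ plane. A constructible subset of $\mathbb C$ is finite or has a finite complement. Ours misses a disk, so it is finite. This proves the first statement.

For $n=3$, return to $\xi=0$ and put $X=W-\mu\beta\beta^T$. By Eq.~(\ref{key}), $v_c^TXv_c\equiv0$, and $x=\lambda_i$ gives $X_{ii}=0$. Dividing the remainder by $2d(x)$, we obtain
\begin{equation}
X_{23}\,g_{c,2}\,g_{c,3}\,(\lambda_1-x)+\mbox{cyclic}\equiv0 .
\end{equation}
This forces $X_{23}\,g_{c,2}\,g_{c,3}\propto\lambda_2-\lambda_3$ and cyclically, with a common factor. Therefore
\begin{equation}
\left(\frac{X_{23}}{\lambda_2-\lambda_3},\frac{X_{31}}{\lambda_3-\lambda_1},\frac{X_{12}}{\lambda_1-\lambda_2}\right)
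\end{equation}
is a multiple of both $g_1$ and $g_2$. These are not parallel, by (ii), so $X=0$.

The system (\ref{lin}) thus has a nonzero $5\times5$ minor at $\xi=0$. That minor is rational in $\xi$ and has finitely many zeros. The rank never exceeds five, since $\beta\beta^T$ is a solution. This completes the proof. Whether the physical value $\xi=1$ has rank five can be checked from the measured coefficients of Eq.~(\ref{lin}).

We now pass from $\beta$ to the mixing. Consider three OZI rules:
\begin{itemize}
\item[(a)] the bare glueball is not photoproduced;
\item[(b)] non-strange and strange quarkonia mix only through the glueball;
\item[(c)] strange quarkonium has no direct coupling to $\pi\pi$.
\end{itemize}
The scenarios of Ref.~\cite{SM} assume (a) and (b). For $n=3$ we write $m_N$, $m_G$, $m_S$ for the diagonal elements of $H$ in the bare basis. We assume that $z_N=N\cdot HG$ and $z_S=S\cdot HG$ are nonzero.

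\medskip
\noindent\textbf{Result 2.} \emph{For $n=3$, any two of the rules determine the unit vectors $N,G,S$ up to signs:}
\begin{equation}
\begin{array}{ll}
\mbox{(a,b):}& N=\beta,\quad G\propto(H-m_N)N,\\[2pt]
\mbox{(a,c):}& N=\beta,\quad S\propto\beta\times g_1,\\[2pt]
\mbox{(b,c):}& S\propto\beta\times g_1,\quad G\propto(H-m_S)S.
\end{array}
\label{three}
\end{equation}
\emph{The remaining vector is the cross product of the other two. The last two cases require that $g_1$ not be parallel to $\beta$.}

\emph{For general $n$, let there be one glueball and $k$ non-strange quarkonia, the other states being strange. Assume (a) and (b), that the glueball mixes with the non-strange states, and that the $k$ transition form factors are linearly independent functions of $t$. Then $\beta(t)$ at $k$ suitable values of $t$ determines $m_G$ and the non-strange, strange and glueball fractions of every state.}
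\medskip

To prove the first part, recall that $\beta\cdot S=0$. Rule (a) then gives $\beta=N$. Rule (c) says that $g_1\cdot S=0$, so $S\propto\beta\times g_1$. Rule (b) gives $HN=m_NN+z_NG$ and $HS=m_SS+z_SG$. The number $m_N=N\cdot HN$ or $m_S=S\cdot HS$ is known as soon as the corresponding vector is. This establishes Eq.~(\ref{three}). The violation of the unused rule, $\beta\cdot G$, $N\cdot HS$ or $g_1\cdot S$, is obtained as an output.

For the second part, $\beta(t)$ is proportional to a sum of the $k$ non-strange states weighted by their form factors. By linear independence there are $k$ values of $t$ at which these vectors span the non-strange subspace. Its projector $\Pi$ is therefore known. Rule (b) gives
\begin{equation}
(1-\Pi)H\,\Pi=G\,(\Pi HG)^T,
\label{general}
\end{equation}
a nonzero matrix whose range is spanned by $G$. The three fractions of state $i$ are $\Pi_{ii}$, $1-\Pi_{ii}-G_i^2$ and $G_i^2$, and $m_G=G\cdot HG$. This completes the proof. The form factors themselves are not needed.

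In the case (a,b) with $n=3$, only the weights $w_i=\beta_i^2$ matter. Equation~(\ref{three}) and the relation $HG=z_NN+m_GG+z_SS$ give the moment formulas (compare Ref.~\cite{BF})
\begin{eqnarray}
m_N&=&\sum_iw_i\lambda_i,\qquad z_N^2=\sum_iw_i(\lambda_i-m_N)^2,\nonumber\\
G_i^2&=&w_i(\lambda_i-m_N)^2/z_N^2,\nonumber\\
m_G&=&m_N+\sum_iw_i(\lambda_i-m_N)^3/z_N^2,\label{mom}\\
m_S&=&\lambda_1+\lambda_2+\lambda_3-m_N-m_G,\nonumber\\
z_S^2&=&\sum_iG_i^2(\lambda_i-m_G)^2-z_N^2.\nonumber
\end{eqnarray}
These expressions divide by $z_N^2$, which may be small. Relative errors in the weights are nevertheless not amplified.

\medskip
\noindent\textbf{Result 3.} \emph{Let $n=3$, assume (a), and let the $\lambda_i$ be given. Suppose that Eq.~(\ref{mom}) is evaluated with weights proportional to $w_ie^{\epsilon_i}$, where $w_i>0$ and $|\epsilon_i|\le\delta$. Allow (b) to be violated, with $\theta=\arctan|N\cdot HS/z_N|$. Then the errors satisfy}
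\begin{equation}
|\Delta G_i^2|\le\frac\delta2+\theta,\qquad
|\Delta m_G|\le\Big(\frac\delta2+\theta\Big)(\lambda_3-\lambda_1).
\label{bound}
\end{equation}
\emph{The coefficient $1/2$ cannot be lowered in either bound.}
\medskip

For the proof, let $O$ be a symmetric matrix whose spectrum lies in an interval of length $L$ and midpoint $o$. Along any path of unit vectors $G$,
\begin{equation}
|(G\cdot OG)'|=2\,|G'\cdot(O-o)G|\le L\,|G'|.
\end{equation}
We take $O$ to be the projector on state $i$, or $H$. It then suffices to join the true and the reconstructed glueball by a path of length at most $\theta+\delta/2$.

Since $(H-m_N)N=z_NG+(N\cdot HS)S$, the vector reconstructed from the exact weights makes an angle $\theta$ with the true one, for a suitable choice of sign. From there we follow the reconstructed frame for the weights $w_ie^{\tau\epsilon_i}$, $0\le\tau\le1$.

With $\epsilon={\rm diag}(\epsilon_i)$ one has $N(\tau)\propto e^{\tau\epsilon/2}N(0)$. The vector $S\propto N\times HN$ has components proportional to $(\lambda_3-\lambda_2)/N_1$ and cyclic permutations, so $S(\tau)\propto e^{-\tau\epsilon/2}S(0)$. Differentiating $G\cdot N=G\cdot S=0$ gives
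\begin{equation}
G'=-\tfrac12(N\cdot\epsilon G)\,N+\tfrac12(S\cdot\epsilon G)\,S .
\end{equation}
Hence $|G'|\le|\epsilon G|/2\le\delta/2$, which proves Eq.~(\ref{bound}).

Finally, take $\theta=0$, $w\to(\frac12,0,\frac12)$ and $\epsilon={\rm diag}(\delta,0,-\delta)$. Then $\Delta G_3^2\to\frac12\tanh\delta$ and $\Delta m_G\to\frac12(\lambda_3-\lambda_1)\tanh\delta$. Both bounds are saturated as $\delta\to0$.

\section{Results and discussions}

We first take the narrow-width limit with three states and rules (a,b). The integrated cross sections are $\sigma_i=\kappa_iw_i$, where $\kappa_i$ is the cross section of a pure $N$ state of the same mass. Thus $\sum_i\sigma_i/\kappa_i=1$ for every mixing. There is no further constraint, because any positive normalized weights give, through Eq.~(\ref{three}), an orthonormal frame with $S\cdot HN=0$.

The scenarios I, II and III have $(|N_2|,|N_3|)=(0.92,0.10)$, $(0.70,0.15)$ and $(0.40,0.41)$ \cite{CK,LW}. The six $f_0$ cross sections of Ref.~\cite{SM} correspond to $\kappa_2=41.3$ nb and $\kappa_3=30.2$ nb. In that normalization, the full range allowed at $E_\gamma=9$ GeV is the triangle of positive cross sections with
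\begin{equation}
\frac{\sigma[f_0(1500)]}{41.3\ {\rm nb}}+\frac{\sigma[f_0(1710)]}{30.2\ {\rm nb}}<1 .
\end{equation}
For given masses, each point corresponds to exactly one mass matrix with $z_N,z_S>0$. By Eq.~(\ref{mom}), the bare glueball is lighter than the bare $N$ state precisely when the distribution of the $w_i$ in mass has negative skewness.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Scenario & (I) & (II) & (III) & Ref.~\cite{LW}\\
\hline\hline
$\sigma_2$ (nb) & 34.98 & 20.25 & 6.61 & \\
$\sigma_3$ (nb) & 0.30 & 0.68 & 5.08 & \\
\hline
$w_1$ & 0.143 & 0.487 & 0.672 & 0.671\\
$w_2$ & 0.847 & 0.490 & 0.160 & 0.159\\
$w_3$ & 0.010 & 0.023 & 0.168 & 0.171\\
\hline
$m_N$ & 1492 & 1460 & 1469 & 1470\\
$m_G$ & 1485 & 1528 & 1622 & 1622\\
$m_S$ & 1628 & 1618 & 1514 & 1514\\
$z_N$ & 41 & 62 & 109 & 108\\
$z_S$ & 118 & 110 & 65 & 64\\
\hline
$G_1^2$ & 0.671 & 0.405 & 0.244 & 0.245\\
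$G_2^2$ & 0.080 & 0.261 & 0.017 & 0.016\\
$G_3^2$ & 0.249 & 0.334 & 0.739 & 0.738\\
\hline
\end{tabular}
\end{center}
\caption{\it Equation~(\ref{mom}) applied to the model cross sections of Ref.~\cite{SM}, with $w_1=1-w_2-w_3$. All columns use the linear masses $\lambda_i=1404,\,1505,\,1697$ MeV of Ref.~\cite{LW}. Masses and mixing energies are in MeV.}
\label{tab1}
\end{table}

Table~\ref{tab1} shows the inversion of the three scenarios. It is a consistency check on model numbers and not a measurement. The ordering of bare masses that defines each scenario is recovered. For scenario III the two cross sections return all five entries of the Lee--Weingarten matrix to about 1 MeV. Neither the $a_0(1450)$ mass nor the lattice value of $z_N/z_S$, both of which entered the original determination, is supplied to the inversion.

The ratio of the $f_0(1710)$ and $f_0(1500)$ cross sections is not sufficient by itself, unless $z_N/z_S$ is assumed. At fixed $R=w_3/w_2$, Eq.~(\ref{mom}) gives $G_3^2\to1/(1+R)$ as $w_1\to0$, and
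\begin{equation}
G_3^2\to\frac{R(\lambda_3-\lambda_1)^2}{(\lambda_2-\lambda_1)^2+R(\lambda_3-\lambda_1)^2}
\end{equation}
as $w_1\to1$. The ratio $R=0.046$ of scenario II therefore allows any glueball fraction of the $f_0(1710)$ between $0.28$ and $0.95$. Without an absolute normalization one needs the coupling of the broad $f_0(1370)$. Result~1 provides it without requiring a separate peak.

Result~3 sets the accuracy needed. With the masses of Table~\ref{tab1} and $\theta=0$, weights known to about $20\%$ ($\delta=0.2$) fix every glueball fraction to $\pm0.10$ and $m_G$ to $\pm30$ MeV, whatever the mixing. Errors in the $\lambda_i$ are additional and can be larger. In scenario II, lowering $\lambda_1$ to 1300 MeV gives $m_G=1436$ MeV and $G_3^2=0.15$. These are close to the values $1443\pm24$ MeV and $0.15$ of Ref.~\cite{CK}, where that mass was fitted.

The assumptions can be tested with the same data. For three states and rule (a), $Y_2/Y_1$ at fixed mass must be independent of $E_\gamma$, $t$, beam polarization and target. The system (\ref{lin}) must have a nonzero solution, and that solution must be a matrix of rank one. With radial excitations, the matrix (\ref{general}) must also have rank one.

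In summary, the ratio of two all-neutral mass spectra generically fixes the relative photocouplings of overlapping scalars, with no knowledge of the Regge amplitude. Two OZI rules then fix the mixing and the bare glueball mass. Within the model stated above, this removes three restrictions of Ref.~\cite{SM}: the choice among preset scenarios, the narrow-width approximation, and the dependence on Regge parameters.

Some limitations remain. We have analyzed no data and do not claim a value for the glueball content of any physical state. Result~1 establishes uniqueness, but the statistical precision of $\beta$ will depend on the hadronic $K$ matrix and its errors. The $S$ wave must be isolated. Continuum production that bypasses the scalars, such as $\gamma\to\pi^0\omega$ followed by rescattering \cite{DK}, is absent from Eq.~(\ref{pvec}) and must be modeled separately. If it is large, the cancellation in Eq.~(\ref{ratio}) is lost, although Results 2 and 3 still apply to pole couplings from a fit that includes it. Finally, bare masses depend on the subtraction convention for $C$, and the OZI rules are assumptions made in that convention.

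\end{document}
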